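\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{palatino}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[semicolon,round]{natbib}
\usepackage{sectsty}
\sectionfont{\centering\scshape}
\subsectionfont{\centering}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathrel{\mathbf{R}^c}}

\title{\textsc{\textbf{A Shortcut to the Forbidden Fruit: \\ Simple Proofs for Restriction-Sensitive Choice}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Boissonnet and Ghersengorin characterize \textit{restriction-sensitive choice} by three axioms, and its single-peaked version by a fourth. We give short, self-contained proofs of both theorems. Binary choices between non-comparable options are acyclic, and every linear order that extends them can serve as the reaction preference. Once options are ranked by the longest chain of such choices that starts from them, the single-peaked theorem reduces to a statement about the turning points of a sequence of integers. The construction also recovers the identification of types, thresholds and peaks.
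\end{abstract}

\newpage

``Simplify, simplify.''

\hspace*{\fill} Henry David Thoreau \\

\noindent A ban on one product can make its substitutes more appealing, even to someone who would not have bought the product. A person may choose $z$ from $\{x,y,z\}$, yet turn to $x$ once $y$ is withdrawn. \citet{BG}, henceforth BG, model this \textit{forbidden fruit effect} by a procedure called \textit{restriction-sensitive choice} (RSC). The decision-maker sorts options into types, keeps the best available option of each type according to one order, and chooses among these according to a second order. BG characterize this procedure by three axioms (Theorem \ref{thm1}). Their main representation requires, in addition, that the second order be single-peaked below a threshold in each type, and is characterized by a fourth axiom (Theorem \ref{thm2}).

Most of the work in their proofs concerns the second order. They build it inside each type, break its ties, combine the pieces with choices across types, and check transitivity by cases at the last two steps. Our goal is to prove both theorems, as stated, without this construction.

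We start from the choices \textit{across} types. The axioms allow any cycle of such choices to be shortened, so there is none. Any linear order extending these choices can then be used as the second order: this is checked on menus of at most three options, and the Expansion axiom does the rest. For the second theorem, we give each option an integer height. The fourth axiom prevents the heights within a type from rising, falling, and then rising again. A lexicographic tie-break turns this pattern into the required order.

Section \ref{section:rsc} states the model and the results. Section \ref{section:discussion} compares the argument with that of BG and credits its ingredients. The appendix contains complete proofs, which assume no result from BG or elsewhere.

\section{Restriction-Sensitive Choice}\label{section:rsc}

The model, the axioms and the two theorems in this section are due to BG.

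\subsection{Framework}

Let $X$ be a finite set of options. A menu is a non-empty subset of $X$, and a \textbf{choice function} $c$ selects an option $c(A)\in A$ from every menu $A$. We write $x\succ y$ when $x\neq y$ and $x=c\{x,y\}$. Three options form a \textbf{cyclic triple} if they can be labeled so that $x\succ y\succ z\succ x$.

\subsection{Reactions and Comparable Options}

\begin{definition}
We say that $x$ \textbf{reacts to the absence of} $y$, written $x\R y$, if $z=c\{x,y,z\}$ and $x=c\{x,z\}$ for some $z$, where $x,y,z$ are distinct.\footnote{Distinctness is implicit in BG, where the definition describes a choice reversal.} Let $\approx$ be the smallest equivalence relation containing $\mathbf{R}^c$. Options with $x\approx y$ are \textbf{comparable}, and $X_\approx$ is the set of equivalence \textbf{classes}.
\end{definition}

Our argument is organized around the following relation:
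\[
x\to y \quad\iff\quad x\succ y \ \text{ and }\ x\not\approx y.
\]
If $x\not\approx y$, exactly one of $x\to y$ and $y\to x$ holds. If $x\approx y$, neither does.

\subsection{Representations}

\paragraph{\textsc{Expansion} (Exp).} If $c(A)=c(B)=x$, then $c(A\cup B)=x$.

\paragraph{\textsc{No-Reaction Comparability} (NRC).} If $x\approx y\approx z$, $x=c\{x,y\}$ and $y=c\{y,z\}$, then $x=c\{x,z\}$.

\paragraph{\textsc{Independent Reaction} (IR).} If $t\not\approx x\approx y\not\approx z$, $x=c\{x,z\}$, $z=c\{y,z\}$ and $y=c\{y,t\}$, then $x=c\{x,t\}$.

\medskip

In our notation, \textbf{NRC} says that $\succ$ is a strict linear order on each class. \textbf{IR} says that if $x\approx y$ and $x\to z\to y\to t$, then $x\to t$.

\begin{definition}
An \textbf{RS-structure} $\langle\mathcal{T},\succsim_1,\succsim_2\rangle$ consists of a partition $\mathcal{T}$ of $X$ into \emph{types} and two linear orders on $X$, the \emph{welfare preference} $\succsim_1$ and the \emph{reaction preference} $\succsim_2$. Let $d(A)$ consist of the $\succsim_1$-best element of $T\cap A$ for each type $T$ that meets $A$. The structure \emph{rationalizes} $c$ if
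\[
c(A)=\max(d(A),\succsim_2)\qquad\text{for every menu } A.
\]
A choice function rationalized by some RS-structure is an \textbf{RSC}.
\end{definition}

\begin{theorem}\label{thm1}
The RSCs are exactly the choice functions that satisfy \textbf{Exp}, \textbf{NRC} and \textbf{IR}.
\end{theorem}

Each direction rests on one proposition. The first gives necessity. Its part (ii) is needed because a type may contain several classes.

\begin{proposition}\label{prop:nec}
Let $\langle\mathcal{T},\succsim_1,\succsim_2\rangle$ rationalize $c$.
\begin{enumerate}[(i)]
\item $x\R y$ if and only if $x$ and $y$ share a type, $y\succ_1x$, and $x\succ_2z\succ_2y$ for some $z$ of another type. In particular, comparable options share a type.
\item If $x\approx y$ and $x\to u\to y$, then $x\succ_2y$.
\end{enumerate}
\end{proposition}

The second gives sufficiency, and leaves us free to select the reaction preference later.

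\begin{proposition}\label{prop:suf}
Let $c$ satisfy \textbf{Exp}, \textbf{NRC} and \textbf{IR}. Then $\to$ is acyclic. Moreover, $\langle X_\approx,\succsim_1,\succsim_2\rangle$ rationalizes $c$ for any linear orders such that $\succ_1$ agrees with $\succ$ on each class and $\succ_2$ contains $\to$.
\end{proposition}

The fourth axiom restricts how reactions are arranged within a class.

\paragraph{\textsc{Single-Peaked Reaction} (SPR).} Let $x\approx y\approx z$, $x=c\{x,y\}$ and $y=c\{y,z\}$. If $x\R t$ for some $t$ and $z\R y$, then $x=c\{x,u\}$ implies $y=c\{y,u\}$ for every $u\not\approx x$.

\medskip

A violation of \textbf{SPR} thus consists of comparable options $x\succ y\succ z$ and options $t,u$ with
\begin{equation}\label{eq:violation}
x\R t,\qquad z\R y,\qquad x\to u\to y.
\end{equation}

\begin{definition}\label{def:sp}
An RS-structure is \textbf{single-peaked} if each type $T$ contains a \emph{threshold} $x_T^\star$ such that:
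\begin{enumerate}[(i)]
\item $\succsim_1$ and $\succsim_2$ agree on $\{x\in T: x\succsim_1x_T^\star\}$;
\item if $x,y,z\in T$ and $x_T^\star\succsim_1x\succ_1y\succ_1z$, then $y\succ_2x$ or $y\succ_2z$.
\end{enumerate}
An RSC is \textbf{single-peaked} if some single-peaked RS-structure rationalizes it.
\end{definition}

\begin{theorem}\label{thm2}
The single-peaked RSCs are exactly the RSCs that satisfy \textbf{SPR}.
\end{theorem}

\subsection{Identification}

BG read their identification results (their Propositions 2 and 3) off their construction. These results follow from ours as well. Both structures that we build have $X_\approx$ as their set of types, and by Proposition \ref{prop:nec}(i) no rationalizing structure splits a class. Thresholds and peaks are recovered as follows.

\begin{proposition}\label{prop:id}
Every single-peaked RSC is rationalized by a single-peaked RS-structure with $\mathcal{T}=X_\approx$ such that, in each type $T$:
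\begin{enumerate}[(i)]
\item $x_T^\star$ is the $\succsim_1$-worst option that reacts to the absence of no option;
\item the $\succsim_2$-best option of $\{x\in T:x_T^\star\succsim_1x\}$ is the $\succsim_1$-best option of $T$ whose absence triggers no reaction.
\end{enumerate}
\end{proposition}

\section{Discussion and Related Literature}\label{section:discussion}

\paragraph{Comparison with the original proofs.} The closest work is BG, and we know of no other proof of their two theorems. They compare two options of a class by the sets of outside options that each one beats. They then locate two distinguished options in the class, use these to break ties, and verify transitivity in four cases. A second case analysis shows that the resulting orders fit together with the choices across classes. The representation is verified according to the number of types that a menu meets. Their second theorem takes a further lemma, proved by iterating reactions, and another case analysis.

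Here a shortest-cycle argument replaces the construction and both transitivity checks. One argument covers all menus, and Theorem \ref{thm1} needs neither thresholds nor a particular tie-break.\footnote{Our proof of Theorem \ref{thm1} therefore also covers choice from the finite subsets of an infinite set. The two orders are then supplied by the theorem of \citet{Szpilrajn} that every partial order is contained in a linear order.} In Theorem \ref{thm2}, the reaction preference is a lexicographic order on pairs of integers, so it is transitive from the outset, and \textbf{SPR} is applied once.

Several ingredients come from BG. Proposition \ref{prop:nec}(i) is their Proposition 1. Our proofs of it and of the necessity of \textbf{Exp} and \textbf{NRC} are essentially theirs. Proposition \ref{prop:nec}(ii) streamlines their lemma on options that lie in the same type as a class but outside it, and uses the same dichotomy. They also observe that every cyclic triple contains a comparable pair, use \textbf{Exp} to pass from small menus to large ones, and break ties against the welfare preference between the threshold and the peak.

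\paragraph{Shortlist methods.} As BG note, RSC is a special case of the rational shortlist methods of \citet{MM} and of their transitive version \citep{Horan}. \textbf{Exp} is property $\gamma$ of \citet{Sen}, and single-peakedness goes back to \citet{Black}. Recovering the rationales of a shortlist method from small menus is a theme of \citet{DH} and \citet{Horan}.

\paragraph{Tournaments.} In the language of graph theory, $\to$ is a multipartite tournament; see \citet{BJG}, and \citet{Gutin} for the acyclic case. Shortening a cycle along a chord is a standard device in that field. So is ranking the elements of an acyclic relation by longest chains \citep[e.g.,][]{Mirsky}. Our contribution is to see that these two devices do the work of BG's construction.

\appendix
\section*{Appendix}

\section{Proofs of Section \ref{section:rsc}}

\subsection{Proof of Propositions \ref{prop:nec} and \ref{prop:suf}}

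\begin{proof}[\textbf{Proof of Proposition} \ref{prop:nec}]
Binary choices follow $\succ_1$ within a type and $\succ_2$ across types.

(i) The stated conditions give $d\{x,y,z\}=\{y,z\}$, $c\{x,y,z\}=z$ and $c\{x,z\}=x$, so $x\R y$. Conversely, let $z$ witness $x\R y$. Since $z\in d\{x,y,z\}$ and $x\succ z$, the options $x$ and $z$ have different types, and $x\succ_2z$. As $z$ is nevertheless chosen from the triple, $x\notin d\{x,y,z\}$. So $y$ has the type of $x$ and $y\succ_1x$. Then $d\{x,y,z\}=\{y,z\}$, which gives $z\succ_2y$.

(ii) Let $T$ be the type of $x$ and $y$. If $u\notin T$, then $x\succ_2u\succ_2y$. Suppose that $u\in T$, so that $x\succ_1u\succ_1y$. A chain of reactions linking $x$ to $y$ stays in their class, which excludes $u$, so one of its links jumps over $u$ in the order $\succ_1$. By (i), this link is some $a\R b$ with $b\succ_1u\succ_1a$, and $a\succ_2w\succ_2b$ for some $w\notin T$. By (i) again, $u\R b$ if $u\succ_2w$, and $a\R u$ if $w\succ_2u$. Either way $u\approx x$, a contradiction.
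\end{proof}

\begin{lemma}\label{lem:triple}
Under \textbf{NRC}, a cyclic triple contains exactly one comparable pair, and the remaining option is the one chosen from the triple.
\end{lemma}

\begin{proof}
Label the triple so that $x\succ z\succ y\succ x$ and $z=c\{x,y,z\}$. Then $x\R y$, so $x\approx y$. By \textbf{NRC}, $z$ is not in their class.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition} \ref{prop:suf}]
Suppose that $\to$ has a cycle, and take a shortest one. By asymmetry it has at least three arrows. Let $x\to z\to y\to t$ be three consecutive ones (possibly $t=x$). If $x\approx y$, then $x\to t$ by \textbf{IR}. If $x\not\approx y$, then $x\to y$, since $y\to x$ would give a cyclic triple with no comparable pair. In both cases we obtain a shorter cycle. Hence $\to$ is acyclic.

Now take $\succsim_1$ and $\succsim_2$ as in the statement, fix a menu $A$, and let $a=\max(d(A),\succsim_2)$. For $b\in A$, let $b'$ be the element of $d(A)$ in the class of $b$. Then $b'=c\{b,b'\}$, and either $a=b'$ or $a\to b'$. We claim that
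\[
a=c\{a,b,b'\}.
\]
If $a=c\{a,b\}$, this follows from \textbf{Exp}. Otherwise $b\succ a$, which rules out both $a=b'$ and $b=b'$. So $a\succ b'\succ b\succ a$ with $b\approx b'$, and the claim follows from Lemma \ref{lem:triple}. Since $A$ is the union of the menus $\{a,b,b'\}$ over $b\in A$, \textbf{Exp} gives $a=c(A)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[Necessity of the axioms]
Let $\langle\mathcal{T},\succsim_1,\succsim_2\rangle$ rationalize $c$.

\textbf{Exp}. If $x=c(A)=c(B)$, then $x$ is the $\succsim_1$-best option of its type in $A\cup B$, and it is $\succsim_2$-best in $d(A)\cup d(B)\supseteq d(A\cup B)$. So $x=c(A\cup B)$.

\textbf{NRC}. Each class lies in a type by Proposition \ref{prop:nec}(i), and there $\succ$ agrees with $\succ_1$.

\textbf{IR}. A violation is a cycle $x\to z\to y\to t\to x$ with $x\approx y$. Proposition \ref{prop:nec}(ii) would then give both $x\succ_2y$ and $y\succ_2x$.
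\end{proof}

\begin{proof}[Sufficiency of the axioms]
To obtain $\succsim_1$, order each class by $\succ$, as \textbf{NRC} allows, and list the classes one after another. To obtain $\succsim_2$, extend the acyclic relation $\to$ to a linear order. Proposition \ref{prop:suf} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}[Necessity of the axiom]
Let a single-peaked structure rationalize $c$, and suppose that comparable options $x\succ y\succ z$ satisfy \eqref{eq:violation}. By Proposition \ref{prop:nec}, the options $t,x,y,z$ share a type $T$, and
\[
t\succ_1x\succ_1y\succ_1z,\qquad x\succ_2t,\qquad z\succ_2y,\qquad x\succ_2y.
\]
The two orders disagree on $\{t,x\}$, so $x_T^\star\succ_1x$ by Definition \ref{def:sp}(i). The last two comparisons then contradict Definition \ref{def:sp}(ii).
\end{proof}

For the converse, let $c$ be an RSC. It satisfies \textbf{Exp}, \textbf{NRC} and \textbf{IR} by Theorem \ref{thm1}, so $\to$ is acyclic. Define the \textbf{height} $h(x)$ as the number of arrows in a longest $\to$-path starting at $x$. Then $x\to y$ implies $h(x)>h(y)$. In particular, options of equal height are comparable.

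\begin{lemma}\label{lem:height}
If $x\approx y$ and $h(x)>h(y)$, then $x\to u\to y$ for some $u$. If also $y\succ x$, then $x\R y$.
\end{lemma}

\begin{proof}
Let $u$ follow $x$ on a longest path from $x$. Then $u\not\approx y$ and $h(u)\geq h(x)-1\geq h(y)$, so $u\to y$. If $y\succ x$, the triple $\{x,y,u\}$ is cyclic, and $u$ is chosen from it by Lemma \ref{lem:triple}. Since $x\succ u$, we have $x\R y$.
\end{proof}

\begin{proof}[Sufficiency of the axiom]
Assume \textbf{SPR}. List a class $T$ as $x_1\succ\dots\succ x_n$ and write $h_i=h(x_i)$. Choose $p$, then $q\geq p$, then $s\geq q$, each as large as possible, so that
\begin{equation}\label{eq:shape}
h_1\geq\dots\geq h_p,\qquad h_p\leq\dots\leq h_q,\qquad h_q\geq\dots\geq h_s.
\end{equation}
If $s<n$, maximality gives $p<q<s$ and $h_p<h_q>h_s<h_{s+1}$. Lemma \ref{lem:height} then yields
\[
x_q\R x_p,\qquad x_{s+1}\R x_s,\qquad x_q\to u\to x_s\ \text{ for some }u,
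\]
which is the violation \eqref{eq:violation}. Hence $s=n$.

It remains to break ties. In each class, set $g(x_i)=i$ if $p<i\leq q$, and $g(x_i)=-i$ otherwise. Let $\succsim_2$ rank all of $X$ lexicographically by $(h,g)$, larger values first. Options of equal height lie in one class, on which $g$ is injective, so $\succsim_2$ is a linear order. It extends $\to$. With $\succsim_1$ as in the proof of Theorem \ref{thm1}, Proposition \ref{prop:suf} shows that $\langle X_\approx,\succsim_1,\succsim_2\rangle$ rationalizes $c$.

On the three stretches in \eqref{eq:shape}, $g$ strictly falls, strictly rises, and strictly falls. Therefore
\[
x_1\succ_2\dots\succ_2x_p,\qquad x_p\prec_2\dots\prec_2x_q,\qquad x_q\succ_2\dots\succ_2x_n,
\]
and Definition \ref{def:sp} holds with $x_T^\star=x_p$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:id}}

\begin{proof}
Keep the notation of the last proof. By Lemma \ref{lem:height}, and by Proposition \ref{prop:nec}(i) applied to the structure just built,
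\[
x_j\R x_i\quad\iff\quad i<j\ \text{ and }\ h_i<h_j.
\]
The case $n=1$ is trivial. If $n>1$, both $x_1$ and $x_n$ take part in some reaction, so $h_1$ is not the largest height in $T$ and $h_n$ is not the smallest. By \eqref{eq:shape}, $h_1<h_q$ and $h_p<h_n$. Thus $p<n$, and $h_p<h_{p+1}$ by the maximality of $p$. Lower $q$, if necessary, to the first index in $\{p+1,\dots,q\}$ with the same height. This preserves \eqref{eq:shape} with $s=n$, so the tie-breaking step applies with the new $q$.

For $i>p$ we have $h_i\geq\min\{h_{p+1},h_n\}>h_p$, so $x_i\R x_p$, whereas $x_p$ reacts to nothing by \eqref{eq:shape}. This proves (i). For $i<q$ we have $h_i\leq\max\{h_1,h_{q-1}\}<h_q$, so $x_q\R x_i$, whereas nothing reacts to the absence of $x_q$ by \eqref{eq:shape}. Since $x_q$ is the $\succsim_2$-best of $x_p,\dots,x_n$, this proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bang-Jensen and Gutin(2009)]{BJG}
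Bang-Jensen, J. and G. Gutin (2009). \textit{Digraphs: Theory, Algorithms and Applications} (2nd ed.). Springer.

\bibitem[Black(1948)]{Black}
Black, D. (1948). On the rationale of group decision-making. \textit{Journal of Political Economy} 56, 23--34.

\bibitem[Boissonnet and Ghersengorin(2025)]{BG}
Boissonnet, N. and A. Ghersengorin (2025). Grabbing the forbidden fruit: Restriction-sensitive choice. arXiv:2509.11673.

\bibitem[Dutta and Horan(2015)]{DH}
Dutta, R. and S. Horan (2015). Inferring rationales from choice: Identification for rational shortlist methods. \textit{American Economic Journal: Microeconomics} 7(4), 179--201.

\bibitem[Gutin(1998)]{Gutin}
Gutin, G. (1998). A note on the cardinality of certain classes of unlabeled multipartite tournaments. \textit{Discrete Mathematics} 186.

\bibitem[Horan(2016)]{Horan}
Horan, S. (2016). A simple model of two-stage choice. \textit{Journal of Economic Theory} 162, 372--406.

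\bibitem[Manzini and Mariotti(2007)]{MM}
Manzini, P. and M. Mariotti (2007). Sequentially rationalizable choice. \textit{American Economic Review} 97, 1824--1839.

\bibitem[Mirsky(1971)]{Mirsky}
Mirsky, L. (1971). A dual of Dilworth's decomposition theorem. \textit{American Mathematical Monthly} 78, 876--877.

\bibitem[Sen(1971)]{Sen}
Sen, A. K. (1971). Choice functions and revealed preference. \textit{Review of Economic Studies} 38, 307--317.

\bibitem[Szpilrajn(1930)]{Szpilrajn}
Szpilrajn, E. (1930). Sur l'extension de l'ordre partiel. \textit{Fundamenta Mathematicae} 16, 386--389.

\end{thebibliography}

\end{document}
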